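\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\ord}{ord}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{siegel}{Siegel's theorem}
\newtheorem*{vojta}{Vojta's inequality}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Lattice Points on Short Arcs and Isoresidual Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cilleruelo and C\'ordoba showed that an arc of length
$R^{1/2-1/(4[k/2]+2)}$ on the circle $u^2+v^2=R^2$ contains at most $k$
lattice points. Cilleruelo and Granville posed the problem of deciding,
for each $k\geq4$, whether this is sharp. We show that it is not sharp
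for any odd $k\geq 5$. Using Siegel's theorem we lengthen the arc by an
unbounded factor, and using Vojta's inequality, whose proof has just
been announced, by a power of $R$. We give parallel results for divisors
in short intervals, and show that for $k=4$ the analogous bound is
attained over a suitable number field.
\end{abstract}
\maketitle

\section*{Introduction}
A classical question about the circle $u^2+v^2=R^2$ is how closely its
lattice points can cluster. The basic result, due to Cilleruelo and
C\'ordoba \cite{CC}, says that an arc of length $R^{\theta_k}$, where
$$\theta_k=\frac12-\frac1{4[k/2]+2},$$
contains at most $k$ of them. For $k=1,2,3$ there are infinitely many
circles with $k+1$ lattice points on an arc of length $O(R^{\theta_k})$.
Cilleruelo and Granville \cite[\S5]{CG1} raised the problem of deciding
whether $\theta_k$ is sharp for each of the remaining values of $k$.

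Our main result settles this, negatively, for every odd $k\geq5$. It
comes in two strengths. The first rests only on Siegel's theorem: for
any $C$, an arc of length $CR^{\theta_k}$ contains at most $k$ lattice
points once $R$ is large. The second replaces $CR^{\theta_k}$ by
$R^{\theta_k+\delta}$ for some $\delta>0$. It uses Vojta's inequality,
which is the subject of the preprint \cite{OAI}. We have not checked
that preprint, and a reader who still regards the inequality as a
conjecture should read the second statement as conditional.

Vojta's inequality has already been applied to short arcs in
\cite{Arcs}, which proves the conjecture of \cite{CG1} that arcs of
length $R^{1-\epsilon}$ contain boundedly many lattice points. It
follows that $\theta_k$ is not sharp when $k$ exceeds some threshold.
As far as we know, no value for that threshold is available, and no
specific $k\geq4$ has been decided. The difficulty for a specific $k$ is
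that the inequality is silent on an exceptional subvariety, which might
contain all the configurations in question. We get around this by
fibring the space of configurations in curves, over a base on which
tight clusters have small height, and proving that \emph{every}
component of \emph{every} fibre is hyperbolic.

This is done in \S1, in the form of a lower bound for certain
determinants attached to points on the conic $xy=N$. In \S2 we deduce
the result on circles. We also find all pairs $(n,j)$ for which the
bound of Cilleruelo and Jim\'enez-Urroz \cite{CJ}, on $n$ close divisors
of $N$ of size $N^{j/n}$, is sharp. We do not settle the even values of
$k$. In \S3 we show that the first of them behaves differently: there
is a number field over which five points do attain the exponent
$\theta_4=2/5$, while six points attain $\theta_5=2/5$ over no number
field.

\section{Growth of mixed Vandermonde determinants}
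Let $K\subset\C$ be $\Q$ or an imaginary quadratic field, with ring of
integers $\oo$. Thus nonzero elements of $\oo$ have absolute value at
least $1$, and bounded subsets of $\oo$ are finite. We work on the
affine variety
$$W=\{x_1y_1=\dots=x_ny_n=N\}\subset\A^{2n+1}.$$
Put
$$\Delta=\prod_{a<b}(x_b-x_a),\qquad \Pi=\prod_a x_a,\qquad
P(T)=\prod_a(T-x_a).$$
A \emph{configuration} is a point of the open set $W^\circ\subset W$
where $N\Delta\neq0$. It is \emph{integral} if its coordinates lie in
$\oo$.

For $1\leq i\leq n$, let $G_i$ be the determinant of the $n\times n$
matrix whose $a$-th column has entries
$$y_a^{i-1},\dots,y_a,\ 1,\ x_a,\dots,x_a^{n-i}.$$
These are the mixed Vandermonde determinants of Ran \cite{Ran}, where
they give the equations of the discriminant for a family of nodal
curves. They are polynomials with integer coefficients. Substituting
$y_a=N/x_a$ gives, on $W^\circ$,
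\begin{equation}\label{G}
G_i=N^{i(i-1)/2}\,\Pi^{1-i}\Delta .
\end{equation}
In particular $|G_i|\geq1$ for an integral configuration. This
inequality yields the exponents of \cite{CC} and \cite{CJ}; see Ramana
\cite{Ram}. To improve on it, we fix an integer $j$ and assume
throughout this section that
$$\kappa:=\frac{j(n-j)}{n}>1,$$
or equivalently that $n\geq5$ and $2\leq j\leq n-2$.

\begin{mainthm}
Let $B=\max(|G_j|,|G_{j+1}|)$.

{\rm(i)} For any $B_0$, only finitely many integral configurations have
$B\leq B_0$.

{\rm(ii)} Vojta's inequality implies that there are $c,\delta>0$,
depending only on $n,j,K$, such that every integral configuration has
$B\geq c|N|^\delta$.
\end{mainthm}

Let us state the two Diophantine results to be used. For an irreducible
affine curve, let $g$ be the genus of its smooth projective model and
$s$ the number of points of that model lying at infinity. The curve is
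\emph{hyperbolic} if $2g-2+s>0$.

\begin{siegel}[{\cite[Ch.~7]{Se}}]
A geometrically irreducible hyperbolic curve in affine space, defined
over a number field, has only finitely many points whose coordinates
are integers of that field.
\end{siegel}

\begin{vojta}
Let $X$ be a smooth projective variety over a number field $K$, $D$ a
simple normal crossings divisor, $A$ an ample divisor, $S$ a finite set
of places, and $\epsilon>0$. Then
$$m_S(D,x)+h_{K_X}(x)\leq\epsilon h_A(x)+O(1)$$
for all $x\in X(K)$ outside a proper closed subset.
\end{vojta}

Here $h$ is a logarithmic Weil height and $m_S$ is the proximity
function. This is \cite[Conjecture 3.4.3]{V}, and a stronger form of it
is \cite[Theorem A]{OAI}. It enters only in Proposition \ref{height}.

\medskip
The proof has three steps.

\noindent$\diamond$ We show that $B$ controls the residues of the form
$T^{j-1}dT/P(T)$.

\noindent$\diamond$ We show that the configurations with given residues
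lie on hyperbolic curves, by counting zeros and poles of a logarithmic
form. Siegel's theorem then gives (i).

\noindent$\diamond$ We bound the heights of integral points uniformly in
this family of curves, which gives (ii).

\medskip
The residues in question are
$$\lambda_a=\frac{x_a^{j-1}}{P'(x_a)},\qquad a=1,\dots,n.$$
Let $M_a$ be the cofactor of the entry $x_a^{n-j}$ in the matrix
defining $G_j$. It too is a polynomial with integer coefficients.

\begin{prop}\label{minors}
On $W^\circ$ we have
$$\frac{G_{j+1}}{G_j}=\frac{N^j}{\Pi},\qquad M_a=\lambda_aG_j,\qquad
\prod_{a=1}^nM_a=\pm G_j^{\,n-j-1}G_{j+1}^{\,j-1}.$$
In particular, an integral configuration has $|M_a|\leq B^{n-2}$ for all
$a$.
\end{prop}

\begin{proof}
The first identity is immediate from (\ref{G}). Let $\Delta_a$ be the
Vandermonde product with $x_a$ omitted, so that
$\Delta=(-1)^{n-a}P'(x_a)\Delta_a$. By (\ref{G}) for $n-1$ points,
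\begin{equation}\label{M}
M_a=(-1)^{n-a}N^{j(j-1)/2}(\Pi/x_a)^{1-j}\Delta_a,
\end{equation}
which equals $\lambda_aG_j$. Next, $\prod\lambda_a=\pm\Pi^{j-1}/\Delta^2$,
while
$$G_j^2=(N^j/\Pi)^{j-1}\,\Delta^2/\Pi^{j-1}.$$
Hence $\prod\lambda_a=\pm(G_{j+1}/G_j)^{j-1}G_j^{-2}$, which gives the
third identity. For an integral configuration the $M_a$ are nonzero
elements of $\oo$, so each is bounded in absolute value by their
product.
\end{proof}

We are thus led to study the fibres of
$$\Phi=(G_j,G_{j+1},M_1,\dots,M_n):W\to\A^{n+2}.$$
Along a fibre in $W^\circ$, the $\lambda_a$ and $N^j/\Pi$ are nonzero
constants. The form $T^{j-1}dT/P$ has just two zeros, at $0$ and
$\infty$, so up to finite covers these fibres are \emph{isoresidual
curves} in the sense of Chen, Gendron, Prado and Tahar \cite{CGPT}.
Those authors study the translation structure on such a curve, which in
our coordinates is given up to sign by
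$$\eta=\sum_a\lambda_a\frac{dx_a}{x_a},$$
and they compute the Euler characteristic for generic residues. We need
an inequality valid for all residues and for each component separately,
and shall derive it from the following identity. Write
$$P=P_-+P_+,$$
where $P_-$ consists of the terms of degree less than $j$.

\begin{prop}\label{deriv}
Let $F$ be a field of characteristic $0$ and let $x_1,\dots,x_n\in F$ be
distinct and nonzero. Let $\partial$ be a derivation of $F$ that kills
every $\lambda_a$, and put
$\eta(\partial)=\sum\lambda_a\,\partial x_a/x_a$. Then, with $\partial$
acting on coefficients and $'$ denoting $d/dT$,
\begin{equation}\label{wronski}
T^{j-1}\,\partial P=\eta(\partial)\,(P_-P_+'-P_-'P_+).
\end{equation}
\end{prop}

\begin{proof}
Applying $\partial$ to the expansion
$T^{j-1}/P=\sum\lambda_a/(T-x_a)$ gives
$$-\frac{T^{j-1}\,\partial P}{P^2}=\psi',\qquad\text{where}\quad
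\psi=-\sum_a\frac{\lambda_a\,\partial x_a}{T-x_a}=\frac QP$$
for some polynomial $Q$. As $P$ is monic, $\deg\partial P\leq n-1$, so
$\psi'=O(T^{j-n-2})$ at infinity. Since $\psi(\infty)=0$, we get
$\psi=O(T^{j-n-1})$, that is, $\deg Q<j$.

At $T=0$ we have $P(0)\neq0$, so $\psi'=O(T^{j-1})$; also
$\psi(0)=\eta(\partial)$. Thus $Q\equiv\eta(\partial)P$ modulo $T^j$. It
follows that $Q=\eta(\partial)P_-$. Substituting this in
$T^{j-1}\partial P=QP'-Q'P$ gives (\ref{wronski}).
\end{proof}

\begin{thm}\label{hyp}
Let $Z\subset W_\C$ be an irreducible closed subvariety of positive
dimension which meets $W^\circ$ and on which $\Phi$ is constant. Then
$Z$ is a hyperbolic curve.
\end{thm}

\begin{proof}
Let $F=\C(Z)$. Every $\C$-derivation $\partial$ of $F$ kills the
$\lambda_a$. If $\eta(\partial)=0$, then $\partial P=0$ by
(\ref{wronski}), and since $(\partial P)(x_a)=-P'(x_a)\partial x_a$, all
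$\partial x_a$ vanish. As $N^j/\Pi$ is constant and $y_a=N/x_a$, it
follows that $\partial=0$. So $\partial\mapsto\eta(\partial)$ is an
injective $F$-linear map from the $\C$-derivations of $F$ to $F$. Hence
$Z$ is a curve and $\eta$ is a nonzero form on it.

Let $Y$ be the smooth projective model of $Z$, of genus $g$, and
$\Sigma\subset Y$ the set of its $s$ points at infinity. We claim that
for $p\in\Sigma$,
\begin{equation}\label{infty}
\ord_p\eta+1\geq-\kappa\ord_pN,
\end{equation}
with strict inequality unless all the $x_a$ have the same order at $p$.

To see this, let $\tau\in F$ be a local parameter at $p$, let
$\partial=\tau\,d/d\tau$, and put $|f|_p=\exp(-\ord_pf)$. Then
$|\partial f|_p\leq|f|_p$ for all $f\in F$, and
$\eta=\eta(\partial)\,d\tau/\tau$. Number the roots so that
$|x_1|_p\leq\dots\leq|x_n|_p$, put $r=|x_j|_p$, and give $F[T]$ the
multiplicative Gauss norm
$$\Big\|\sum c_iT^i\Big\|=\max_i|c_i|_p\,r^i.$$
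We have
$$\|P\|=r^j\prod_{a>j}|x_a|_p,\qquad\|\partial P\|\leq\|P\|.$$

Now divide $P(x_jU)$ by $x_j^j\prod_{a>j}x_a$ and evaluate the
coefficients at $p$. The result is a nonzero polynomial in $\C[U]$. Its
order at $U=0$ is the number of $a$ with $|x_a|_p<r$, which is less than
$j$. Its degree is the number of $a$ with $|x_a|_p\leq r$, which is at
least $j$. So the corresponding reductions of $P_-$ and $P_+$ are both
nonzero. They have different degrees, so their Wronskian is nonzero.
This means that
$$\|P_-P_+'-P_-'P_+\|=\|P\|^2/r.$$
Taking norms in (\ref{wronski}), we obtain
$$|\eta(\partial)|_p\leq\frac{r^j}{\|P\|}=\prod_{a>j}|x_a|_p^{-1}
\leq|\Pi|_p^{-(n-j)/n}=|N|_p^{-\kappa}.$$
The second inequality compares the $n-j$ largest roots with the
geometric mean of all of them, and is strict unless the $|x_a|_p$ are
all equal. This proves the claim.

At a point $p\notin\Sigma$, the functions $x_a,y_a,N$ are regular. Since
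the $\lambda_a$ are constant, $\eta$ has at most a simple pole at $p$.
If $N(p)\neq0$, then no $x_a$ vanishes at $p$ and $\eta$ is regular
there. In either case,
\begin{equation}\label{finite}
\ord_p\eta\geq-\ord_pN.
\end{equation}
Set
$$d=\sum_{p\notin\Sigma}\ord_pN=-\sum_{p\in\Sigma}\ord_pN\geq0.$$
Summing (\ref{infty}) and (\ref{finite}) over $Y$ gives
$$2g-2+s\geq(\kappa-1)d.$$

Suppose that $2g-2+s\leq0$. Then $d=0$, and (\ref{infty}) is an equality
at every point of $\Sigma$. So the $x_a$ have no zeros or poles outside
$\Sigma$, and have equal orders at each point of $\Sigma$. The ratios
$x_a/x_1$ are therefore constant, and $\lambda_1$ is a nonzero constant
times $x_1^{j-n}$. But $\lambda_1$ is constant. Hence all the $x_a$ are
constant and $\eta=0$, a contradiction.
\end{proof}

Part (i) of the Main Theorem now follows. By Proposition \ref{minors},
$\Phi$ takes finitely many values on integral configurations with
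$B\leq B_0$. Suppose infinitely many of them lie in one fibre. Their
Zariski closure has a component $Z$ of positive dimension, which meets
$W^\circ$ and is defined over $K$ because its $K$-points are dense. By
Theorem \ref{hyp}, $Z$ is a hyperbolic curve, contrary to Siegel's
theorem.

For part (ii), write $h(w)=\log\max(1,|w_1|,|w_2|,\dots)$ for a point $w$
of affine space with coordinates in $\oo$. As $K$ has a single
archimedean place, this is the Weil height of $(1:w)$. The method by
which Vojta's inequality bounds heights in a family of curves is due to
Ih \cite{Ih1,Ih2}; see also \cite[Appendix A.1]{So}.

\begin{prop}\label{height}
Vojta's inequality implies that there is a constant $c_1>0$ such that
$$h(w)\leq c_1\big(1+h(\Phi(w))\big)$$
for all integral configurations $w$.
\end{prop}

\begin{proof}
We prove by noetherian induction that such a bound holds for the
integral configurations in any closed subset $Z\subset W_\C$. We may
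assume that $Z$ is irreducible, of positive dimension, and that these
configurations are dense in it. Then $Z$ is defined over $K$, and it
suffices to prove the bound outside a proper closed subset of $Z$.

Let $\bar Z$ be the closure of $Z$ in $\PP^{2n+1}$. Choose a smooth
projective $X$ over $K$ and a birational morphism $\rho:X\to\bar Z$ with
two properties: $\Phi\circ\rho$ extends to a morphism $f:X\to\PP^{n+2}$,
and the reduced preimage $D$ of the hyperplane at infinity has simple
normal crossings. Let $X^\circ\subset X$ be a dense open set that $\rho$
maps isomorphically onto an open subset of $Z\cap W^\circ$. Put
$L=K_X+D$, and let $A$ be ample.

A general fibre of $X\to f(X)$ is smooth, and each of its components
meets $X^\circ$. By Theorem \ref{hyp} it has dimension at most $1$. If
the dimension is $1$, each component $Y$ is the smooth model of a
hyperbolic curve whose points at infinity are those of $Y\cap D$. By
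adjunction,
$$L\cdot Y\geq2g-2+s>0.$$
So in either dimension there is an integer $m>0$ such that $mL-A$ has a
nonzero section on the generic fibre. Then $f_*\OO_X(mL-A)\neq0$, and its
twist by $\OO(b)$ has a nonzero section for some $b>0$. Thus
$mL-A+bf^*\OO(1)$ is linearly equivalent to an effective divisor. For
$x\in X(K)$ off that divisor,
\begin{equation}\label{big}
h_A(x)\leq m\,h_L(x)+b\,h(f(x))+O(1).
\end{equation}

Now let $x\in X^\circ(K)$ lie over an integral configuration $w$, and let
$S$ consist of the archimedean place. The divisor $D$ is bounded by the
pullback of the hyperplane at infinity, and $w$ has integral
coordinates. So the finite places contribute $O(1)$ to $h_D(x)$, that
is, $h_D(x)=m_S(D,x)+O(1)$. Vojta's inequality with $\epsilon=1/(2m)$
gives
$$h_L(x)\leq\frac1{2m}h_A(x)+O(1)$$
outside a proper closed subset. Together with (\ref{big}), this yields
$$h_A(x)\leq2b\,h(\Phi(w))+O(1).$$
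Since $A$ is ample, $h(w)$ is at most a constant times $h_A(x)$, plus
$O(1)$. The bound follows.
\end{proof}

Finally, $\log|N|\leq h(w)$, and $h(\Phi(w))\leq(n-2)\log B$ by
Proposition \ref{minors}. So part (ii) holds with
$\delta=1/(c_1(n-2))$, and the Main Theorem is proved.\qed

\section{Applications}
\subsection*{Circles} We begin with the problem of Cilleruelo and
Granville. For odd $k$ one has $\theta_k=\frac12-\frac1{2k}$.

\begin{cor}\label{circle}
Let $k\geq5$ be odd.

{\rm(i)} For every $C$ and all sufficiently large $R$, an arc of length
$CR^{\theta_k}$ on the circle $u^2+v^2=R^2$ contains at most $k$ lattice
points.

{\rm(ii)} Vojta's inequality implies that the same holds for arcs of
length $R^{\theta_k+\delta_k}$, for some $\delta_k>0$.
\end{cor}

\begin{proof}
Put $n=k+1=2j$, so that $\theta_k=(j-1)/(2j-1)$ and $\kappa=j/2>1$.
Distinct lattice points $z_1,\dots,z_n$ on the circle, viewed as Gaussian
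integers, give the integral configuration $x_a=z_a$, $y_a=\bar z_a$,
$N=R^2$. By (\ref{G}),
$$|G_j|=|G_{j+1}|=R^{-j(j-1)}\prod_{a<b}|z_a-z_b|.$$
If the points lie on an arc of length $\ell$, then
$$B\leq(\ell/R^{\theta_k})^{j(2j-1)}.$$
Now apply the Main Theorem. In (ii), any positive
$\delta_k<2\delta/(j(2j-1))$ will do.
\end{proof}

The same proof applies to the ellipses $q(u,v)=R^2$, for a fixed
positive definite integral form $q$. Indeed, an integer multiple of $q$
is the norm form on a sublattice of an imaginary quadratic ring of
integers.

\subsection*{Divisors} Let $1\leq j\leq n-1$ and
$$\beta=\frac{j(j-1)}{n(n-1)}.$$
By \cite{CJ}, or by $|G_j|\geq1$, any $n$ divisors of a positive integer
$N$ that are all at least $N^{j/n}$ span an interval of length at least
$N^\beta$. To measure how nearly this is attained, consider for $C\geq1$
the conditions
\begin{equation}\label{close}
|x_a|\geq C^{-1}|N|^{j/n},\qquad|x_a-x_b|\leq C|N|^{\beta}
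\qquad(1\leq a,b\leq n).
\end{equation}

\begin{cor}\label{div}
The following are equivalent.

{\rm(a)} For some $C$, infinitely many positive integers $N$ have $n$
distinct positive divisors satisfying {\rm(\ref{close})}.

{\rm(b)} Either $j=1$, or $j=n-1$, or $(n,j)=(4,2)$.

\noindent When {\rm(b)} fails, Vojta's inequality implies that for some
$\delta'>0$ there are only finitely many such $N$ even with
$C=N^{\delta'}$.
\end{cor}

\begin{proof}
Conditions (\ref{close}) give
$|\Delta|\leq C^{n(n-1)/2}|N|^{j(j-1)/2}$ and $|\Pi|\geq C^{-n}|N|^j$. So
by (\ref{G}),
\begin{equation}\label{Bbound}
B\leq C^{\,n(n-1)/2+nj}.
\end{equation}
If (b) fails then $\kappa>1$, and both finiteness statements follow from
the Main Theorem.

For $j=1$, take $N=(t+1)\cdots(t+n)$ and $x_a=t+a$, with $t$ a large
integer. For $j=n-1$, take the complementary divisors, which have size
about $t^{n-1}$ and differ by $O(t^{n-2})$. The remaining case is the
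example below.
\end{proof}

\subsection*{Example: $n=4$, $j=2$} Here $\kappa=1$, and the count in
Theorem \ref{hyp} allows a rational curve with two points at infinity.
Such curves do occur; on the circle they give the Fibonacci families of
\cite{CG1,CG2}. Here is a version for divisors. Let $F_m,L_m$ be the
Fibonacci and Lucas numbers. Since $F_{2m}=F_mL_m$, the integers
$$5F_mF_{m+1}L_{m+2},\quad5F_mL_{m+1}F_{m+2},\quad5L_mF_{m+1}F_{m+2},
\quad L_mL_{m+1}L_{m+2}$$
divide $N=5F_{2m}F_{2m+2}F_{2m+4}$. With $\phi=(1+\sqrt5)/2$ and
$\mu=-\phi^{-2}$, they are the four numbers
$$\phi^{3m+3}(1\pm\mu^m)(1\pm\mu^{m+1})(1\pm\mu^{m+2})$$
having an even number of minus signs. So they have size
$\asymp\phi^{3m}\asymp N^{1/2}$, and any two of them differ by
$\asymp\phi^m\asymp N^{1/6}$.

\subsection*{Remaining questions} Our argument gives no value for
$\delta_k$, nor for the radius beyond which Corollary \ref{circle}(i)
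holds. More seriously, it does not reach even $k$. In that case $n=k+1$
is odd, and an extremal arc bounds only the middle determinant
$G_{(n+1)/2}$, whereas Proposition \ref{minors} needs two consecutive
ones.

\section{Five points over a number field}
We now show that for $k=4$ the obstacle is not just a defect of the
method. First, the finiteness statement of Corollary \ref{div} does not
depend on the ground field.

\begin{prop}\label{anyK}
Let $K$ be any number field, let $j(n-j)>n$, and let $C\geq1$. Only
finitely many configurations with coordinates in the ring of integers
of $K$ satisfy {\rm(\ref{close})} under every embedding $K\to\C$.
\end{prop}

\begin{proof}
Under each embedding, $G_j$ and $G_{j+1}$ are bounded by (\ref{Bbound}).
By (\ref{M}), $|M_a|$ is at most a power of $C$ times $|N|$ raised to
$$j(j-1)\Big(\frac12-\frac{n-1}n+\frac{n-2}{2n}\Big)=0.$$
So the coordinates of $\Phi$ are integers of $K$ with bounded conjugates,
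and take finitely many values. Conclude as in \S1, by Theorem \ref{hyp}
and Siegel's theorem.
\end{proof}

For $(n,j)=(6,3)$, conditions (\ref{close}) read
\begin{equation}\label{five}
|x_a|\geq C^{-1}|N|^{1/2},\qquad|x_a-x_b|\leq C|N|^{1/5}.
\end{equation}
With $|N|=R^2$, they correspond to an arc of length $O(R^{2/5})$. Since
$\theta_4=\theta_5$, the same conditions describe an extremal cluster of
five points.

\begin{thm}\label{pent}
There are a number field $K$ and a constant $C$ such that infinitely many
configurations with $n=5$ and coordinates in the ring of integers of $K$
satisfy {\rm(\ref{five})} under every embedding $K\to\C$.
\end{thm}

\begin{proof}
Let $\zeta=e^{2\pi i/5}$, so that $\zeta+\zeta^{-1}=\phi^{-1}$ and
$\zeta^2+\zeta^{-2}=-\phi$. Because
$\phi^{-4}+3\phi^2=\phi^4+3\phi^{-2}=8$, we may write
$$\alpha_1=\frac{\phi^{-2}+i\sqrt3\,\phi}{\sqrt8}=e^{iu},\qquad
\alpha_2=\frac{\phi^{2}+i\sqrt3\,\phi^{-1}}{\sqrt8}=e^{iv}$$
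with $0<u,v<\pi/2$. Let $K=\Q(\zeta,\alpha_1,\alpha_2)$. For $r=1,2$ and
$c\in\Z/5$, put $\varepsilon_r(c)=1$ if $c=\pm r$, and
$\varepsilon_r(c)=-1$ otherwise. Define
$$f(t)=\prod_{r=1}^2\prod_{c\in\Z/5}
\big(t-\zeta^c\alpha_r^{\varepsilon_r(c)}\big)=\sum_{l=0}^{10}f_lt^l,$$
$$N(t)=t^{-10}\prod_{r=1}^2(t^5-\alpha_r^5)(t^5-\alpha_r^{-5}).$$

For $l$ prime to $5$, the sum of the $l$-th powers of the roots of $f$ is
$$p_l=2i\big((\zeta^l+\zeta^{-l})\sin lu+(\zeta^{2l}+\zeta^{-2l})\sin lv\big).$$
Thus $p_{-l}=-p_l$. From the values of $\alpha_1,\alpha_2$ we find
$$p_1=2i(\phi^{-1}\sin u-\phi\sin v)=0,\qquad
p_2=2i(-\phi\sin2u+\phi^{-1}\sin2v)=0.$$
On the other hand, $4\cos^2u<1<4\cos^2v$ gives $\sin3u<0<\sin3v$, so
$$p_3=2i(-\phi\sin3u+\phi^{-1}\sin3v)\neq0.$$
Newton's identities, for the roots and for their reciprocals, now show
that $f_9=f_8=f_2=f_1=0$ and $f_7\neq0$. Also $f_0\neq0$. Hence, for
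$a=1,\dots,5$,
$$x_a(t):=t^{-5}f(\zeta^at)
=t^5+f_0t^{-5}+\sum_{l=-2}^{2}f_{5+l}\,\zeta^{al}t^l.$$
These five Laurent polynomials have distinct coefficients of $t^2$, and
each of them divides $N(t)$ in $K[t,t^{-1}]$.

Choose a positive integer $q$ such that all the $qx_a(t)$ and
$qN(t)/x_a(t)$ have integral coefficients, and evaluate these at the unit
$t=\phi^m$. For large $m$ we get a configuration with integral
coordinates and $N=q^2N(\phi^m)$. Any embedding of $K$ sends $t$ to a
number of absolute value $\phi^m$ or $\phi^{-m}$. In both cases
$$|N|\asymp\phi^{10m},\qquad|x_a|\asymp\phi^{5m},\qquad
|x_a-x_b|=O(\phi^{2m}),$$
which gives (\ref{five}).
\end{proof}

Consequently, if $\theta_4$ is not sharp for the circle, no argument that
works in this form over every number field can prove it.

\end{document}
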